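\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{observation}{Observation}
\newcommand{\tail}{\operatorname{tail}}
\newcommand{\low}{\operatorname{low}}
\newcommand{\pred}{\operatorname{pred}}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}

\title{Torus Level Planarity in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\pagestyle{plain}

\begin{abstract}
We show that {\sc Torus Level Planarity} and {\sc Cyclic Level Planarity}, which ask whether a level graph has a level embedding on the torus and on the rolling cylinder, respectively, can be decided in linear time. The bound holds for all level graphs, proper or not. The algorithms of Angelini, Da Lozzo, Di Battista, Frati, Patrignani, and Rutter for these problems take quadratic time on proper instances and quartic time in general.

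As a consequence, {\sc Simultaneous Level Planarity} can be decided in linear time for two graphs on two levels.
\end{abstract}

\section{Introduction and Overview}\label{se:intro}

Since the work of Sugiyama {\em et al.}~\cite{stt}, hierarchies have usually been drawn by placing their vertices on horizontal levels and letting all edges point the same way. When the hierarchy describes a recurrent process, the last level is followed by the first one, and the drawing lives on a surface other than the plane.

A \emph{level graph} $G=(V,E,\gamma)$ consists of a digraph $(V,E)$ and an assignment $\gamma:V\to\{1,\dots,k\}$ of its vertices to $k\le |V|$ levels. We write $n=|V|+|E|$. The graph is \emph{proper} if every edge leads from a level to the next one, where level $1$ follows level $k$. A \emph{level embedding} is a crossing-free drawing with every vertex on its level and every edge monotone. Deciding whether one exists is the problem {\sc Level Planarity} if the levels are parallel lines in the plane, {\sc Radial Level Planarity} if they are parallel circles on a standing cylinder, {\sc Cyclic Level Planarity} if they are parallel lines on a rolling cylinder, and {\sc Torus Level Planarity} if they are parallel circles on a torus.

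The first two problems have linear-time algorithms~\cite{jlm,bbf}, which sweep the graph from the first level to the last. In the other two problems the end of such a sweep has to agree with its beginning. Bachmaier and Brunner~\cite{bb} solved {\sc Cyclic Level Planarity} in linear time for strongly connected graphs. Angelini {\em et al.}~\cite{beyond} gave the first polynomial-time algorithms for arbitrary graphs, on both surfaces, by a reduction to {\sc Simultaneous PQ-Ordering}~\cite{br}. They need $O(n^2)$ time for proper instances and $O(n^4)$ time in general, and they asked for better bounds.

Two general tools have appeared since. Akitaya, Fulek, and T\'oth~\cite{aft} recognize weak embeddings of graphs in $O(n\log n)$ time. Their setting generalizes level planarity, and with a cycle as the target it leads to $O(n\log n)$ time for proper and $O(n^2\log n)$ time for general instances on the rolling cylinder. Bl\"asius, Fink, and Rutter~\cite{bfr} solve {\sc Synchronized Planarity}, which can express the torus problem, in quadratic time. Both routes first make the graph proper, and this alone may square its size. To our knowledge the bounds of~\cite{beyond} for the torus have not been improved, and no subquadratic algorithm was known for general instances on either surface.

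Our main result (Theorem~\ref{th:torus}) is a deterministic $O(n)$-time algorithm for all instances of {\sc Torus Level Planarity}. The same optimal bound follows for {\sc Cyclic Level Planarity} (Theorem~\ref{th:cyclic}) and for {\sc Simultaneous Level Planarity} of two graphs on two levels (Theorem~\ref{th:sim}).

The algorithm fixes a circle between the last and the first level, called the \emph{seam}, and sweeps around the torus repeatedly. Whenever edges meet or end at a vertex, it pushes this vertex backwards until the vertex vanishes or crosses the seam, and records the forced left-right decisions as Boolean equations (Lemmata~\ref{le:slide}--\ref{le:zip}). Every vertex that crosses the seam reduces the number of edges that cross it. Hence the instances left by all the sweeps have linear \emph{total} size (Lemma~\ref{le:shrink}). It remains to perform one sweep in time linear in the size of its instance (Lemmata~\ref{le:fastzip}--\ref{le:round}).

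Several ingredients come from earlier work. Boolean equations for left-right decisions are used in~\cite{rand,br,bfr}. Simplifying an instance locally until only cycles remain, and then examining how they wind, is the strategy of~\cite{cdpp,aft}. Our zipping of two paths is the merge operation on heap-ordered trees, which arose in the study of Reeb graphs~\cite{aehw,gkstw}. Our blocks play the role of the nodes of a PQ-tree~\cite{bl}, labeled with levels as in~\cite{jlm}.

\section{Preliminaries}\label{se:prelim}

\noindent{\bf Level embeddings.}
We view the torus as $(\mathbb R/\mathbb Z)^2$. The first coordinate increases to the \emph{right}, and the second one is the \emph{height}. Level $i$ is the horizontal circle at height $(2i-1)/(2k)$, and the \emph{seam} is the one at height $0$. In a torus level embedding, an edge $(u,v)$ starts at $u$, moves strictly upwards, and ends at $v$ when it first arrives at level $\gamma(v)$. So it crosses the seam once if $\gamma(u)\ge\gamma(v)$, and avoids it otherwise. Cyclic level embeddings are defined in the same way on $[0,1]\times\mathbb R/\mathbb Z$. All curves are piecewise linear.

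\begin{lemma}[Angelini {\em et al.}~\cite{beyond}, Lemma 2]\label{le:cyclic}
Let $G'$ arise from a level graph $G$ by adding a disjoint directed cycle $(w_1,\dots,w_k)$ with $w_i$ on level $i$. Then $G$ has a cyclic level embedding if and only if $G'$ has a torus level embedding.
\end{lemma}

\noindent{\bf Diagrams.}
A \emph{diagram} $D$ consists of a directed multigraph and a set $\Sigma$ of equations. The nodes of the multigraph are \emph{seam points} and \emph{vertices}. A seam point has one in-edge and one out-edge. Its height is $0$, except that it counts as $1$ when the point is the head of an edge. The vertices have pairwise distinct heights $h(v)\in(0,1)$, and the tail of every edge is lower than its head. Each vertex is of one of the following types.
\begin{center}
\begin{tabular}{l@{\qquad}c@{\quad}c@{\qquad}c@{\quad}c}
 & \emph{source} & \emph{split} & \emph{sink} & \emph{merge}\\ \hline
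in-degree & $0$ & $1$ & $1$ & $\ge 2$\\
out-degree & $1$ & $\ge 2$ & $0$ & $1$
\end{tabular}
\end{center}
Sources and splits are \emph{opening}; sinks and merges are \emph{closing}. The \emph{size} $|D|$ is the sum of the degrees of the vertices, and the \emph{width} $W(D)$ is the number of seam points. Note that seam points do not contribute to the size.

A vertex $v$ of degree $3$ is \emph{binary}. It has its own Boolean variable, which tells the left-to-right order of its two out-edges (for a split) or in-edges (for a merge). We write $[e<f]_v$ for the literal stating that $e$ is left of $f$ at $v$. Each equation in $\Sigma$ equates two literals. Variables that belong to no vertex may also occur in~$\Sigma$.

An \emph{embedding} of $D$ is a crossing-free drawing on the torus such that every node lies at its height, every edge rises strictly and has no interior point on the seam, and the values that the drawing gives to the variables of the binary vertices extend to a solution of $\Sigma$. Two diagrams are \emph{equivalent} if both or neither have an embedding. Only the order of the heights matters. Thus we speak of placing a vertex \emph{directly} above or below another one, with no vertex in between.

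Two conventions apply when a diagram is modified. A vertex left with one in-edge and one out-edge is \emph{suppressed}, that is, its two edges become one. A vertex that becomes binary gets a new variable. Equations are never removed.

\begin{lemma}\label{le:diagram}
From a level graph $G$ one can construct in $O(n)$ time a diagram $D$ with $|D|\le 2n$, $W(D)\le n$, and $\Sigma=\emptyset$, whose vertices are sorted by height, such that $D$ has an embedding if and only if $G$ has a torus level embedding.
\end{lemma}

\begin{proof}
Replace each vertex $v$ by an edge $(v^-,v^+)$, with $v^-$ slightly below and $v^+$ slightly above level $\gamma(v)$, using distinct heights. Replace each edge $(u,v)$ by $(u^+,v^-)$, subdivided by a seam point if $\gamma(u)\ge\gamma(v)$. Suppression yields a diagram, and bucket sort orders its vertices.

Given a torus level embedding of $G$, we embed $D$ by redrawing a small box around each vertex. Conversely, take an embedding of $D$, restore the suppressed vertices, and consider a horizontal band containing one level and its vertices $v^\pm$. Within the band the drawing consists of disjoint trees, one for each vertex of $G$ on the level and one for each edge passing it. Each tree meets the level once. As a horizontal circle moves from the level to either boundary of the band, the circular order of its intersections with the drawing changes only by deleting an element or by replacing an element with several consecutive ones. So on each boundary the points of each tree are consecutive, and the trees that are present have the same circular order as on the level. Hence all the trees can be redrawn as disjoint stars centered on the level.
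\end{proof}

\begin{lemma}\label{le:final}
A diagram without vertices has an embedding if and only if $\Sigma$ is satisfiable and all its directed cycles have the same number of seam points.
\end{lemma}

\begin{proof}
In an embedding, the map that sends the tail of each edge to its head preserves the circular order of the seam points. It is therefore a cyclic shift, and all its orbits have the same size. Conversely, to draw $r$ cycles with $w$ seam points each, place $rw$ equally spaced points on the seam and join each of them, by parallel segments, to the point $r$ positions to its right.
\end{proof}

\noindent{\bf Offline set union.}
We work on the standard word RAM with $\Theta(\log n)$-bit words, and we use the following results.

\begin{theorem}[Fredman and Willard~\cite{fw}; Gabow and Tarjan~\cite{gt}]\label{th:union}
(i)~A minimum spanning forest of a graph with single-word integer weights can be computed in deterministic linear time.
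(ii)~Let a forest on $N$ nodes be given, and let each node initially form its own set. Any $M$ operations, each of which finds the set of a node or unites the sets at the two ends of a forest edge, can be executed in $O(N+M)$ time.
\end{theorem}

It follows that any sequence of unions and finds that is known in advance takes linear time. Indeed, regard a union of the sets of two given elements as an edge, weighted by its position in the sequence. The unions that have an effect are exactly the edges of the minimum spanning forest.

\section{Torus Level Planarity}\label{se:torus}

In this section we show how to remove all the vertices of a diagram in linear total time. Throughout, $y$ denotes the lowest closing vertex of the current diagram.

Let $F$ consist of the seam points, the vertices lower than $y$, and the out-edges of these nodes. An edge of $F$ whose head is not a vertex lower than $y$ is regarded as dangling and is called a \emph{leaf}. All vertices of $F$ are opening, so $F$ is a forest growing upwards, whose \emph{roots} are its seam points and sources. The \emph{ancestors} of an edge are the nodes on the path from its root to its tail, inclusive. The in-edges of $y$ are leaves.

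Consider an embedding, two in-edges $e$ and $f$ of $y$ with $e$ left of $f$, and a height $\tau<h(y)$ above both their tails. The \emph{wedge} of $e$ and $f$ from height $\tau$ is the union of the open horizontal arcs that lead rightwards from $e$ to $f$ at the heights in $[\tau,h(y))$. An upward path can leave the wedge only through $y$, which gives the following.

\begin{observation}\label{ob:wedge}
If a node or an edge of $F$ meets a wedge of $e$ and $f$, then all leaves descending from it are in-edges of $y$ that lie strictly between $e$ and $f$.
\end{observation}

\begin{lemma}\label{le:slide}
Lowering $y$ to any unused height above the tails of all its in-edges yields an equivalent diagram.
\end{lemma}

\begin{proof}
Let $y$ be a merge. Consider the wedge of its leftmost and rightmost in-edges, from a height just below the new position. It contains no vertex, as otherwise Observation~\ref{ob:wedge} would give an in-edge of $y$ with its tail in the wedge. So it meets only in-edges of $y$, and we can lower $y$ within the wedge. Conversely, we can raise $y$ along its out-edge, drawing its in-edges side by side.

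Let $y$ be a sink. To lower it we shorten its edge. To raise it we prolong its edge. This is possible because all the vertices between the two positions are opening, so no gap between neighboring edges closes on the way up.
\end{proof}

\noindent{\bf Reduction rules.}
We apply to $y$ the first of the following four rules that fits.

\smallskip\noindent{\sc Cross}: \emph{All in-edges of $y$ start at seam points.} Move $y$ down through the seam, so that it becomes the highest vertex. That is, delete these seam points and their out-edges, and redirect their in-edges to $y$. If $y$ is a merge, subdivide its out-edge by a new seam point.

\smallskip\noindent{\sc Prune}: \emph{Either $y$ is a sink, or it is a non-binary merge two of whose in-edges have the same tail.} In the first case delete $y$ and its in-edge, and also the tail of this edge if it is a source. In the second case delete one of the two edges.

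\smallskip\noindent{\sc Peel}: \emph{$y$ is a non-binary merge.} Let $e$ be the in-edge with the highest tail. Redirect all the other in-edges to a new merge $y'$ directly below $y$, and add the edge $(y',y)$.

\smallskip\noindent{\sc Zip}: \emph{$y$ is a binary merge.} Let $a$ and $b$ be its in-edges and $c$ its out-edge. If $a$ and $b$ lie in the same tree of $F$, let $z$ be their highest common ancestor. Otherwise let $z$ be the higher of their two roots (either one, if both are seam points). Let $A$ and $B$ be the sets of ancestors of $a$ and of $b$, respectively, that are higher than $z$. These are disjoint sets of splits. For $x\in A\cup B$, let $m_x$ be the out-edge of $x$ that leads to $y$ in $F$. Call a split of $F$ \emph{narrow} if only one node is lower than it; equivalently, only one edge crosses the horizontal circle just below it. Perform the following steps.
\begin{enumerate}
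\item[(Z1)] Make each non-binary $x\in A\cup B$ binary, by moving its out-edges other than $m_x$ to a new split $x'$ directly above $x$ and adding the edge $(x,x')$. Now each $x\in A\cup B$ has exactly one out-edge $s_x\ne m_x$.
\item[(Z2)] Add to $\Sigma$ the equations
\[
[s_x<m_x]_x=[a<b]_y\quad(x\in A),\qquad [m_x<s_x]_x=[a<b]_y\quad(x\in B).
\]
If $z$ is a binary split and is not narrow, also add $[a_z<b_z]_z=[a<b]_y$, where $a_z$ and $b_z$ are the out-edges of $z$ leading to $a$ and $b$.
\item[(Z3)] Take the vertices of $A\cup B$ off the two paths to $y$, lower $y$ to directly above $z$, and insert these vertices into the out-edge of $y$ at their old heights. Each $x$ keeps its variable and its edge $s_x$, and its new out-edge takes the role of $m_x$.
\item[(Z4)] If $z$ is a seam point, apply {\sc Cross} to $y$. Otherwise delete one edge from $z$ to $y$, and delete $z$ if it is a source. In this case $y$ is suppressed.
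\end{enumerate}

\begin{lemma}\label{le:rules}
{\sc Cross}, {\sc Prune}, and {\sc Peel} yield equivalent diagrams.
\end{lemma}

\begin{proof}
For {\sc Cross}, Lemma~\ref{le:slide} lets us assume that $y$ is the lowest vertex. The rule then amounts to moving the seam from just below $y$ to just above $y$.

{\sc Prune} clearly preserves the existence of an embedding. For the converse, take an embedding of the new diagram and a solution of $\Sigma$ that agrees with it. Let $x$ be the tail of the deleted edge. If $x$ was suppressed, restore it on its edge, and if it was deleted, put it at any free point of its height. If $y$ is a sink, we may assume by Lemma~\ref{le:slide} that it lies directly above $x$, and we attach it by a short edge. If $y$ is a merge, we draw the deleted edge alongside the other edge from $x$ to $y$. In both cases the new edge can leave $x$ on either side. If $x$ is binary we choose the side prescribed by the solution. Vertex $y$ has no variable to respect.

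For {\sc Peel}, the tails of the in-edges are distinct, and $x=\tail(e)$ is a vertex higher than all the others. We claim that if an embedding exists, then there is one in which $e$ is the leftmost or the rightmost in-edge. If $x$ is a source, redraw $x$ and $e$ immediately to the left of the leftmost other in-edge. If $x$ is a split, then some leaf other than $e$ descends from it. The tail of this leaf is $x$ or is higher than $x$, so the leaf is not an in-edge of $y$. By Observation~\ref{ob:wedge}, $x$ lies in no wedge of two other in-edges, so $e$ is already leftmost or rightmost. This proves the claim. The other in-edges are now consecutive and can be joined in $y'$. For the converse, raise $y'$ along its out-edge until it reaches $y$.
\end{proof}

\begin{lemma}\label{le:zip}
{\sc Zip} yields an equivalent diagram.
\end{lemma}

\begin{proof}
We carry out (Z1)--(Z3) for one vertex of $A\cup B$ at a time, from top to bottom, and keep the names $a,b,c$ for the current edges of $y$. Let $x$ be the next vertex, say $x\in A$. Then $a=m_x$, and the tail of $b$ is lower than $x$.

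Consider an embedding, and suppose that $a$ is left of $b$; the other case is its mirror image. By Observation~\ref{ob:wedge} the wedge of $a$ and $b$ from just above $x$ is empty. As $b$ does not start at $x$, edge $a$ is the rightmost out-edge of $x$. So the other out-edges can be bundled as in (Z1), and the equation of (Z2) for $x$ holds. Conversely, (Z1) is undone by contracting the new edge. Hence these two steps preserve equivalence.

Next, lower $y$ to directly above $x$ by Lemma~\ref{le:slide}, and let $f$ be the in-edge of $x$. Across a horizontal band that contains only the vertices $x$ and $y$, the circular order of the edges changes as follows. If $[a<b]_y$ is true, the consecutive pair $f,b$ is replaced by $s_x,c$. If it is false, the consecutive pair $b,f$ is replaced by $c,s_x$. Step (Z3) exchanges the two vertices: now $y$ joins $f$ and $b$, and then $x$ splits the resulting edge into $s_x$ and $c$. Under the equation for $x$, the new band allows exactly the same two changes, with the same values of the two variables. So either band can be substituted for the other. Vertex $y$ remains the lowest closing vertex.

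When $A\cup B$ is exhausted, lower $y$ to directly above $z$ and consider (Z4). If $z$ is a seam point, Lemma~\ref{le:rules} applies. If $z$ is a source or a non-binary split, the deleted edge can be restored alongside the other in-edge of $y$, on the side prescribed by the variable of $y$.

Finally, let $z$ be a binary split, so that $a$ and $b$ both lead from $z$ to $y$. If $z$ is not narrow, a horizontal circle between $z$ and $y$ meets at least three edges. On this circle $a$ and $b$ cannot each be the right neighbor of the other. So the equation for $z$ holds in every embedding, and given this equation the deleted edge can be restored as before. If $z$ is narrow, the circle meets no third edge. We can then restore the deleted edge either alongside the other one or around the back of the band, leaving $z$ on either side. This realizes all four pairs of values of the variables of $z$ and $y$.
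\end{proof}

\noindent{\bf Rounds.}
A \emph{round} applies the rules to the lowest closing vertex until every remaining closing vertex has been moved by {\sc Cross} during this round. The moved vertices lie above all others, so none of them is treated again in the round. The next lemma is the reason why repeating rounds is cheap.

\begin{lemma}\label{le:shrink}
If a round turns $D$ into $D'$, then $|D'|\le 6\,(W(D)-W(D'))$.
\end{lemma}

\begin{proof}
Let $\delta(v)$ be the absolute difference between the in-degree and the out-degree of a vertex $v$. For each of the four types, $\deg(v)\le 3\delta(v)$. Applying {\sc Cross} to $y$ decreases the width by $\delta(y)$, and the degrees of $y$ do not change for the rest of the round. Nothing else changes the width. Hence $\delta$ sums to $W(D)-W(D')$ over the closing vertices of $D'$. It has the same sum over the opening vertices, because the in-degrees and the out-degrees of a digraph have equal totals.
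\end{proof}

\noindent{\bf Blocks.}
We now implement a round in $O(|D|)$ time. We keep the vertices in a doubly linked list sorted by height, and we keep the width in a counter. Seam points are accessed only from adjacent vertices, so a round spends no time on the others. At the start of the round we give the vertices integer heights in $O(|D|)$, reserving $d-1$ consecutive integers for a split of out-degree $d$ and giving it the smallest one. In (Z1) we can then set $h(x')=h(x)+1$.

We cannot afford to visit all of $A\cup B$ in each {\sc Zip}. We therefore partition the splits into \emph{blocks}, each of which induces a tree. The \emph{entry} of a block is the in-edge of its lowest split, and its \emph{exits} are the edges that leave it. A non-binary split is a block by itself. Every other block consists of binary splits and is \emph{rigid}: its tree has a left-to-right ordering such that each solution of $\Sigma$ induces either this ordering or its mirror image. At the start of the round all blocks are singletons.

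A rigid block is stored as a circular list
\[
(\bot,\,e_0,\,x_1,\,e_1,\,\dots,\,x_r,\,e_r)
\]
of its exits $e_i$ and its splits $x_i$ in symmetric order, with a header $\bot$ that points to the entry. The list is doubly linked and has no preferred direction, so a piece can be spliced in either way round in constant time. Each split records which of its two links belongs to which of its two out-edges. The edges inside the block are not stored. They are determined by the list and the heights, as the lowest split is the root and the same holds recursively on both sides of it. At the end of the round we rebuild these Cartesian trees in linear time~\cite{gbt}.

The exits $e_0$ and $e_r$ are \emph{outer}, as are all exits of a non-binary split. The other exits are \emph{inner}. Regard $\bot$ as lower than every split. Then the tail of $e_i$ is the higher of its two list neighbors. For an edge $p$ that is an exit or starts at a root, define
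\[
\low(p)=\begin{cases}
\tail(p) & \text{if $\tail(p)$ is a root},\\
\text{the tail of the entry of its block} & \text{if $p$ is an outer exit},\\
\text{the lower list neighbor of $p$} & \text{if $p$ is an inner exit}.
\end{cases}
\]
Both $\tail(p)$ and $\low(p)$ are found in constant time. In a binary tree, the predecessor (successor) of a leaf in symmetric order is its nearest ancestor that has it in the right (left) subtree. This gives the following.

\begin{observation}\label{ob:low}
Let $p$ be an exit of a block $K$. Then $\low(p)$ is an ancestor of $p$ lower than $\tail(p)$, and all ancestors of $p$ higher than $\low(p)$ belong to $K$. If $K$ is rigid, then in every solution of $\Sigma$ the path to $p$ leaves all these ancestors on the same side. If moreover $p$ is inner, the path leaves $\low(p)$ on the opposite side.
\end{observation}

Deleting a leaf takes constant time: in a rigid block we remove it and its tail from the list. A block left without splits is discarded, and its entry is identified with its only exit. Step (Z1) also takes constant time per split, since the old record of $x$ can serve as the record of $x'$.

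The \emph{weight} of a {\sc Zip} is the number of blocks that meet $A\cup B\cup\{z\}$ when it starts. The {\sc Zip} is \emph{inconsistent} if $\Sigma$ is unsatisfiable after (Z2). By Lemma~\ref{le:zip}, we may then reject the instance.

\begin{lemma}\label{le:fastzip}
For a {\sc Zip} of weight $N$, one can in $O(N+1)$ time either detect that it is inconsistent or execute it, omitting only redundant equations. In the latter case all blocks that meet $A\cup B$ after (Z1) are united into one rigid block.
\end{lemma}

\begin{proof}
Call two exits \emph{adjacent} if they start at the same non-binary split or have a common list neighbor. We first identify three situations in which the {\sc Zip} is inconsistent. In (b) and (c), $z$ is a binary split with block $K$, and $p$ and $q$ are the exits of $K$ that lead to $a$ and $b$.
\begin{enumerate}
\item[(a)] Some inner exit $p$ on the path to $a$ or to $b$ has $\low(p)$ higher than $z$.
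\item[(b)] The exits $p$ and $q$ are not adjacent.
\item[(c)] The only common list neighbor of $p$ and $q$ is $\bot$, and $z$ is not narrow.
\end{enumerate}
In (a), the equations of (Z2) make the path leave $\tail(p)$ and $\low(p)$ on the same side, contrary to Observation~\ref{ob:low}. For (b) and (c), suppose that a solution exists, and by symmetry let $[a<b]_y$ be true in it. Then $p$ is the last exit in its branch of $z$, and $q$ is the first exit in the other branch. If the branch of $p$ is the left one, then $z$ is a common list neighbor. Otherwise (Z2) cannot have added an equation for $z$. So $z$ is narrow and is the lowest split of $K$, and $p$ and $q$ are both next to $\bot$. Thus neither (b) nor (c) holds.

\smallskip\noindent\emph{Finding $z$.}
Start with $p=a$ and $q=b$. While $p$ and $q$ are not adjacent, pick the one whose node $\low(\cdot)$ is higher, preferring an outer exit in case of a tie. Say that $p$ is picked. If $p$ is an outer exit, \emph{pass} its block by replacing $p$ with the entry. If $p$ is an inner exit, reject. If $\tail(p)$ is a root, stop.

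We show that the tails of $p$ and $q$ never get lower than $z$, and that every rejection is correct. Suppose first that the picked edge $p$ has $\low(p)$ lower than $z$. Then so is $\low(q)$. Hence $z$ is not the root of either edge, so it is a common ancestor, and by Observation~\ref{ob:low} both edges are exits of its block. As they are not adjacent, one of them is inner. An inner exit has a higher node $\low(\cdot)$ than an outer exit of the same block, so $p$ is inner. We reject, correctly by (b).

Now suppose that $\low(p)$ is not lower than $z$. If $p$ is outer, passing its block preserves the invariant. If $p$ is inner and $\low(p)\neq z$, the rejection is correct by (a). If $p$ is inner and $\low(p)=z$, then either $\low(q)$ is lower than $z$, or it equals $z$ and $q$ is inner by the tie rule. In both cases $q$ is an exit of the block of $z$, and (b) applies. If $\tail(p)$ is a root, then $a$ and $b$ lie in different trees. Either $\tail(p)$ is the source $z$, or it is a seam point, and then so is $\tail(q)$ by the tie rule.

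If the loop ends because $p$ and $q$ are adjacent, then $z$ lies in their block. It is their common non-binary tail or the split between them in the list, unless their only common neighbor is $\bot$. In that case $z$ is the lowest split of the block. It is narrow exactly if the second lowest node of the diagram is a narrow split and the entry of the block starts at the lowest node. If this test fails we reject by (c), and otherwise it gives us $z$. Every passed block meets $A\cup B$, so the search takes $O(N+1)$ time.

\smallskip\noindent\emph{Updating the diagram.}
At the end of the search, neither $\low(p)$ nor $\low(q)$ is higher than $z$. So for each block that meets $A$ or $B$ we have visited its exit on the corresponding path. We perform (Z1) for the non-binary splits among these blocks. We add the equations of (Z2) only for the tails of visited exits that lie in $A\cup B$, and for $z$ if required. By Observation~\ref{ob:low} they imply all the others.

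From the list of each passed block remove $\bot$ and the visited exit. What remains is a sequence that starts with an exit and ends with a split. Let $L_1,\dots,L_i$ and $M_1,\dots,M_j$ be these sequences for the paths to $a$ and to $b$, in the order of passing. With a bar denoting reversal, form
\[
S=L_i\cdots L_1\;c\;\overline{M_1}\cdots\overline{M_j},
\]
where $c$ is the leaf at the top of the path created by (Z3). There are three cases.
\begin{itemize}
\item If $z$ is a binary split, replace $p,z,q$ in its list by $S$. If $\bot$ was the only common neighbor of $p$ and $q$, first exchange the positions of $z$ and $\bot$.
\item If $z$ is a source, say $z=\tail(p)$, and $\tail(q)\in B$, replace $q$ in its list by $S$, with the last element of $S$ next to $\tail(q)$.
\item Otherwise $S$ forms a new block. Its entry is the one of $p$ and $q$ that survives (Z4), or the out-edge of the new seam point if {\sc Cross} is applied.
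\end{itemize}
To verify the new list, let $[a<b]_y$ be true. Along the path created by (Z3), the edges $s_x$ branch to the left for $x\in A$ and to the right for $x\in B$. The symmetric order thus lists the vertices of $A$ with their side branches from bottom to top, then $c$, and then the vertices of $B$ with their side branches from top to bottom. This is the order we have built, however the heights of $A$ and $B$ interleave. The new block is rigid because each of its constituent blocks is tied to $[a<b]_y$ by an equation. For a narrow binary $z$, note that its block either meets $A\cup B$ or consists of $z$ alone, and that $z$ is suppressed.
\end{proof}

\noindent{\bf Merges of large degree.}
To apply {\sc Peel} repeatedly, we must sort the in-edges of $y$ by the heights of their tails. These tails change during the round, and we cannot afford a separate bucket sort for each merge. We will sort only the relevant sources in advance, and read the rest of the order from $F$.

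\begin{lemma}\label{le:sources}
At the start of a round one can compute in $O(|D|)$ total time, for every merge $v$ of $D$, the list, sorted by height, of the sources that will be roots of in-edges of $v$ when $v$ becomes the lowest closing vertex.
\end{lemma}

\begin{proof}
Let $H_v$ be the graph formed by the seam points, the vertices lower than $v$, and the in-edges of these vertices. For an in-edge $e$ of $v$, consider the component of $H_v$ that contains $\tail(e)$. The \emph{base} of $e$ is the seam if this component contains a seam point, and is its lowest vertex otherwise.

Rules applied below $v$ do not change any base. Indeed, they neither join nor disconnect components of $H_v$. Unless they remove an entire component containing no such tail, they delete a source only if it is connected to a lower root, and they delete seam points only when replacing them by a new one. When $v$ becomes the lowest closing vertex, the components of $H_v$ are the trees of $F$. So the required sources are the bases, other than the seam, in the initial diagram $D$.

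To find them, treat all seam points as one element. Scan the vertices upwards and unite each with the tails of its in-edges, maintaining the lowest element of each set. Just before scanning a merge, query the sets of its tails. This sequence of operations is known in advance, so it takes $O(|D|)$ time by Theorem~\ref{th:union}. A single bucket sort orders all the lists and exposes their duplicates.
\end{proof}

Let $y$ be a non-binary merge whose in-edges have distinct tails, and let $Y$ be the set of these edges. Let $g\in Y$ have a lowest tail, and let $t$ be the height of this tail. A node of $F$ is \emph{pertinent} if it is higher than $t$ and is an ancestor of an edge of $Y$. The \emph{items} are the pertinent sources and the pertinent tails of edges of $Y$. There are at most $2|Y|$ items, and it suffices to sort them.

For each $e\in Y$ whose tail is a pertinent split, we run the following \emph{descent}, starting with $p=e$. While $\low(p)$ is pertinent and is not an item, fail if $p$ is an inner exit, and otherwise pass the block of $p$ by replacing $p$ with its entry. On termination set $\pred(e)=\low(p)$. This node is lower than $\tail(e)$, and it is an item or has height at most $t$.

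\begin{lemma}\label{le:descent}
If the diagram has an embedding, then no descent fails, and for every $\tau>t$ at most two of the edges $e$ satisfy $h(\pred(e))<\tau\le h(\tail(e))$.
\end{lemma}

\begin{proof}
Fix an embedding, and cut the band between the heights $t$ and $h(y)$ along $g$. This orders each horizontal circle of the band linearly. Just below $y$ we see first the set $Y_1$ of in-edges that are right of $g$ at $y$, then the leaves outside $Y$, and last the set $Y_2$ of in-edges that are left of $g$ at $y$. By symmetry it suffices to show that no descent from $Y_1$ fails, and that at most one edge of $Y_1$ satisfies the inequalities.

Every split of $F$ has a descending leaf outside $Y$. Indeed, the highest split in its subtree has at least two out-edges. All of them are leaves, and at most one belongs to $Y$.

Let $e\in Y_1$, and let $x$ be a pertinent split on the path to $e$. Suppose that this path does not use the leftmost out-edge $f$ of $x$. All leaves descending from $f$ are left of $e$, so they lie in $Y_1$. By the previous paragraph $f$ does not end at a split of $F$, so $f\in Y_1$. Hence $x$ is an item, and it differs from $\tail(e)$.

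Now let $p$ be any edge visited by the descent from $e$. Its tail is either $\tail(e)$ or a pertinent split that is not an item, so $p$ is its leftmost out-edge. By Observation~\ref{ob:low}, the path to $e$ uses the leftmost out-edge at every ancestor of $p$ higher than $\low(p)$. If $p$ is inner, the path does not do so at $\low(p)$, so $\low(p)$ is an item or is not pertinent. Thus the descent does not fail, and the path to $e$ uses the leftmost out-edge at every split higher than $\pred(e)$.

Suppose that two edges $e,e'\in Y_1$, with $e$ left of $e'$, satisfy the inequalities. Let $f$ and $f'$ be the edges on which their paths cross the circle just below height $\tau$. From there on both paths use only leftmost out-edges, so $f\neq f'$. The subtrees above $f$ and $f'$ are therefore disjoint, and all leaves descending from $f$ are left of $e'$. One of these leaves lies outside $Y$, because the split $\tail(e)$ descends from $f$. This contradicts $e'\in Y_1$.
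\end{proof}

\begin{lemma}\label{le:sort}
Let $J$ be the number of blocks that contain a pertinent split. Given the sorted list of pertinent sources, one can in $O(|Y|+J)$ time either sort $Y$ by the heights of the tails or correctly reject the diagram.
\end{lemma}

\begin{proof}
Mark the items and run the descents. Reject if a descent fails or if a block is passed a third time. The latter is correct by Lemma~\ref{le:descent}, applied with $\tau$ equal to the height of the tail of the entry of this block: that tail is a pertinent split, and it is higher than $\pred(e)$ for every descent that passes the block. Every passed block contains a pertinent split, so the descents take $O(|Y|+J)$ time.

The \emph{predecessor} of a source item is the previous source in the sorted list, if there is one. The predecessor of a split item $\tail(e)$ is $\pred(e)$, if this is an item. An item not yet output is \emph{available} if it has no predecessor or if its predecessor has been output. We repeatedly output the lowest available item. Predecessors are lower than their successors, so this is the lowest remaining item. If $\tau$ is its height, every available split $\tail(e)$ satisfies $h(\pred(e))<\tau\le h(\tail(e))$. At most one source is available, so by Lemma~\ref{le:descent} we may reject as soon as more than three items are available. Hence sorting takes constant time per item.
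\end{proof}

\begin{lemma}\label{le:round}
In $O(|D|)$ time one can either execute a round on $D$ or correctly reject $D$.
\end{lemma}

\begin{proof}
After the preprocessing of Lemma~\ref{le:sources}, we treat the closing vertices of $D$ from bottom to top. A sink takes constant time. For a merge of in-degree $d$, we apply {\sc Prune} exhaustively in $O(d)$ time by scanning the in-edges and marking their tails. When a deletion suppresses a split, only the surviving parallel edge gets a new tail and has to be scanned again. This does not change the set of roots of the in-edges. If {\sc Peel} then applies, we sort the in-edges by Lemma~\ref{le:sort}. Since {\sc Peel} does not change their tails, all its applications together take $O(d)$ time, and so does {\sc Cross}. The merge gives rise to at most $d-1$ {\sc Zip}s, so there are at most $|D|$ {\sc Zip}s in the round.

Let $\Phi$ be the number of rigid blocks plus the sum of $\operatorname{outdeg}(x)-1$ over the non-binary splits $x$. Initially $\Phi\le|D|$. Step (Z1) leaves $\Phi$ unchanged, and no operation increases it. By Lemma~\ref{le:fastzip}, a completed {\sc Zip} of weight $N$ decreases $\Phi$ by at least $N-2$. Hence the completed {\sc Zip}s have total weight at most $3|D|$ and take $O(|D|)$ time.

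It remains to bound the numbers $J$ of Lemma~\ref{le:sort}. Let $e_1,e_2,\dots$ be the sorted in-edges of a merge. If at least three of them start at seam points, these are first replaced by a single edge through {\sc Cross}. After that, each {\sc Zip} joins the next edge $e_i$ with the edge $c$ that has replaced $e_1,\dots,e_{i-1}$. The root of $c$ has height at most $t$. Let $x$ be a pertinent split, and let $e_i$ be the first edge that descends from $x$. A {\sc Zip} of two leaves outside the subtree of $x$ leaves this subtree unchanged. So when $e_i$ is zipped with $c$, split $x$ is an ancestor of $e_i$ and not of $c$, and it is higher than both their roots. Therefore $x\in A\cup B$ in this {\sc Zip}. Each of the $J$ blocks remains unchanged until it first contributes to the weight of a {\sc Zip}. Thus $J$ is at most the total weight of the {\sc Zip}s arising from this merge, and the numbers $J$ sum to $O(|D|)$.

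If we reject, the last sort and the last {\sc Zip} may not be covered by this accounting. Each of them takes $O(|D|)$ time.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{th:torus}
{\sc Torus Level Planarity} can be decided in $O(|V|+|E|)$ time for every level graph $(V,E,\gamma)$, proper or not.
\end{theorem}

\begin{proof}
Let $D_0$ be the diagram of Lemma~\ref{le:diagram}. As long as $D_{i-1}$ has a vertex, execute a round on it and call the result $D_i$. If a round rejects, we are done. By Lemmata~\ref{le:rules} and~\ref{le:zip} all the diagrams are equivalent. By Lemma~\ref{le:shrink},
\[
\sum_{i\ge 0}|D_i|\;\le\;|D_0|+6\sum_{i\ge1}\bigl(W(D_{i-1})-W(D_i)\bigr)\;\le\;|D_0|+6\,W(D_0)\;\le\;8n.
\]
Hence we reach a diagram without vertices, and by Lemma~\ref{le:round} we do so in $O(n)$ time. This diagram has at most $n$ seam points, and $O(n)$ equations have been recorded. Each equation says that two variables are equal or that they differ, so a graph traversal decides satisfiability. Another traversal counts the seam points on each cycle, and Lemma~\ref{le:final} gives the answer.
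\end{proof}

Together with Lemma~\ref{le:cyclic}, this settles the rolling cylinder as well.

\begin{theorem}\label{th:cyclic}
{\sc Cyclic Level Planarity} can be decided in $O(|V|+|E|)$ time for every level graph $(V,E,\gamma)$, proper or not.
\end{theorem}

If $\gamma(u)<\gamma(v)$ for every edge $(u,v)$, then no edge meets the seam. In this case Theorems~\ref{th:torus} and~\ref{th:cyclic} recover the known linear bounds for testing {\sc Radial Level Planarity}~\cite{bbf} and {\sc Level Planarity}~\cite{jlm}, neither of which our proof uses.

\section{Simultaneous Level Planarity}\label{se:sim}

{\sc Simultaneous Level Planarity}, introduced in~\cite{beyond}, asks whether several level graphs with the same vertices and levels have level embeddings in the plane that agree on the position of every vertex. Angelini {\em et al.} proved it NP-complete for three graphs on two levels and for two graphs on three levels, and solved the case of two graphs on two levels in quadratic time. Their reduction now gives an optimal bound.

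\begin{theorem}\label{th:sim}
For two graphs on two levels, {\sc Simultaneous Level Planarity} can be decided in linear time.
\end{theorem}

\begin{proof}
Given $(V,E_1,\gamma)$ and $(V,E_2,\gamma)$, let $E$ consist of $E_1$ and the reversals of the edges in $E_2$. By the proof of~\cite[Theorem~5]{beyond}, the instance is positive if and only if $(V,E,\gamma)$ has a cyclic level embedding: the two levels divide the rolling cylinder into two strips, one for each graph. Now apply Theorem~\ref{th:cyclic}.
\end{proof}

\section{Conclusions and Open Problems}\label{se:conclusions}

Level planarity can be tested as fast on the torus and on the rolling cylinder as in the plane, even if edges span many levels. This answers the question about the running time posed in~\cite{beyond}.

Our time bounds concern the decision problems. The proofs of the rules are constructive, but listing the order of all vertices and edges on every level can take quadratic space. It would be interesting to compute a compact description of an embedding in linear time.

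Angelini {\em et al.} also solve proper instances of {\sc Torus $\mathcal T$-Level Planarity}, where a PQ-tree restricts the order on each level. Such a constraint makes edges consecutive without merging them, which our rules do not cover. Can these instances be decided in linear time as well?

\end{document}
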